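\documentclass[11pt,oneside]{amsbook}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\symn}{\mathfrak{S}_n}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ind}[1]{[\![#1]\!]}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\fdes}{fdes}
\DeclareMathOperator{\intdes}{intdes}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\sgn}{sgn}

\title{The Dihedral Flag Descent Algebra and the Classification of Colored Eulerian Descent Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

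\begin{document}
\frontmatter
\maketitle

\chapter*{Abstract}

We determine when descents define a subalgebra of the group algebra of $G\wr\symn$, where $G$ is a nontrivial finite group, $n\geq 2$, and the colored letters carry an arbitrary total order. A descent number that induces a unital algebra exists if and only if $G$ is cyclic or dihedral. A flag descent number that induces a unital algebra exists if and only if $G$ is dihedral. In both cases we list all such statistics.

For the dihedral group of order $2m$ we give the structure constants of the flag descent algebra and a basis of orthogonal idempotents. The case $m=1$ is Moynihan's flag descent algebra, and the same construction for cyclic groups gives his colored Eulerian descent algebra.

\chapter*{Preface}

Loday \cite{Loday} showed that adding up the permutations in $\symn$ with a fixed number of descents produces a basis for a subalgebra of the group algebra. Bergeron and Bergeron \cite{BB} did the same for signed permutations. In 2012, Moynihan \cite{MoyThesis} found two further algebras of this kind. The first comes from the flag descent number of Adin, Brenti, and Roichman \cite{ABR} on $\Z_2\wr\symn$. The second, also treated in \cite{Moy}, comes from Steingr\'{\i}msson's descent number \cite{Stein} on $\Z_r\wr\symn$.

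These theorems leave two questions. Bagno and Biagioli \cite{BagBia} defined a flag descent number for any number of colors, so is there a flag descent algebra with more than two colors? Both of Moynihan's algebras lie in the Mantaci--Reutenauer algebra \cite{MR}, which has an analogue for every finite color group $G$ (see \cite{Hsiao}), so is there an Eulerian descent algebra for every $G$? We answer both questions for all $n\geq 2$.

Chapter 1 supplies the missing algebras. When $G$ is dihedral of order $2m$, there are an Eulerian descent algebra and a flag descent algebra containing it (Theorems \ref{thm:eulerian} and \ref{thm:flag}). Moynihan's two theorems are the cyclic case of the former and the case $m=1$ of the latter. The method is the description of riffle shuffles by the map $t\mapsto xt \bmod 1$, due to Bayer and Diaconis \cite{BD}. Related composition rules appear in Cellini's work on Weyl groups \cite{Cellini}, in the study of shelf shufflers by Diaconis, Fulman, and Holmes \cite{DFH}, and, for cyclic colors, in the work of Nakano and Sadahiro \cite{NS}.

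Chapter 2 contains our main results, which say that the list is now complete. We allow any total order on the $n|G|$ letters, with no assumption that letters of one color are consecutive. If a descent number induces a unital algebra, then $G$ is cyclic or dihedral and the statistic is the one from Chapter 1 (Theorem \ref{thm:classdes}). If a flag descent number does so, then $G$ is dihedral and the statistic is again the one from Chapter 1 (Theorem \ref{thm:classflag}). In particular, the Bagno--Biagioli statistic never induces an algebra when $r\geq3$. Brauner \cite{Brauner} has determined which finite Coxeter groups have an Eulerian subalgebra for their usual descents. In our setting the order is itself unknown, and most of the work consists of recovering it, together with the multiplication table of $G$, from one idempotent. To our knowledge, the dihedral algebras with $m\geq2$ and both classifications are new.

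\mainmatter

\chapter{Cyclic and Dihedral Colors}

This chapter constructs the algebras. Section \ref{sec:defs} defines the statistics for a general color group. Section \ref{sec:circle} places cyclic and dihedral letters on a circle and proves a product formula for its dilations. Section \ref{sec:algebras} derives the algebras and their idempotents from that formula.

\section{Colored permutations and descent numbers}\label{sec:defs}

Throughout, $n\geq2$ and $G$ is a finite group of order $r\geq 2$ with identity $e$. We write $[n]=\{1,\dots,n\}$, and $\ind{\cdot}$ is $1$ or $0$ according as the enclosed statement is true or false.

Let $X$ be the set of \emph{letters} $a_g$ with $a\in[n]$ and $g\in G$. The letter $a_g$ has absolute value $|a_g|=a$ and color $\epsilon(a_g)=g$, and $G$ acts on the right by $a_g\cdot h=a_{gh}$. The wreath product $W=G\wr\symn$ is the group of bijections of $X$ commuting with this action. We identify $\pi\in W$ with the word $\pi(1)\cdots\pi(n)$, where $\pi(i)=\pi(i_e)$. If $\tau(i)=a_g$ then $(\sigma\tau)(i)=\sigma(a)\cdot g$.

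A statistic on $W$ \emph{induces an algebra} if the sums of its level sets span a subspace of $\Q W$ closed under multiplication. The algebra is \emph{unital} if it contains the identity of $W$, which happens exactly when the identity is alone in its level set. Two integer statistics are \emph{equivalent} if their sum or their difference is constant. Equivalent statistics have the same level sets.

Given a total order on $X$, let $\intdes(\pi)$ count the $i\in[n-1]$ with $\pi(i)>\pi(i+1)$.

\begin{definition}
Adjoin two symbols $\alpha,\beta$ to $X$ and choose any total order on $X\cup\{\alpha,\beta\}$. The associated \emph{descent number} sends $\pi$ to the number of descents of the word $\alpha\,\pi(1)\cdots\pi(n)\,\beta$.
\end{definition}

\begin{definition}
Choose any total order on $X$, an integer $k\geq2$, and a function $\nu:G\to\{0,\dots,k\}$ that takes each of the values $0,\dots,k-1$ and satisfies $\nu(\epsilon(x))\geq\nu(\epsilon(y))$ whenever $x<y$. The associated \emph{flag descent number} is
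\[
k\cdot\intdes(\pi)+\nu(\epsilon(\pi(1))).
\]
\end{definition}

\begin{ex}
Steingr\'{\i}msson's statistic is a descent number, and so are the type $A$, type $B$, and augmented statistics of \cite{MoyThesis}. The statistic of Adin, Brenti, and Roichman is a flag descent number with $k=r=2$. That of Bagno and Biagioli has $G=\Z_r$, $k=r$, and $\nu(i)=i$.
\end{ex}

\section{Dilations of the circle}\label{sec:circle}

For the rest of this chapter $G=\{g_i: i\in\Z/r\Z\}$, with multiplication
\begin{equation}\label{eq:table}
g_ig_j=g_{j+\chi(g_j)i}.
\end{equation}
In the \emph{cyclic case}, $\chi(g_j)=1$ for all $j$. In the \emph{dihedral case}, $r=2m$ with $m\geq1$ and $\chi(g_j)=(-1)^j$. Thus the Klein four-group counts as dihedral, and the group of order $2$ occurs in both cases.

Let $G$ act on the right of the circle $\R/r\Z$ by
\[
t\cdot g_j=\begin{cases}t+j,&\text{if }\chi(g_j)=1,\\ j-1-t,&\text{if }\chi(g_j)=-1.\end{cases}
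\]
The element $g_j$ carries the arc $(-1,0)$ onto the arc $(j-1,j)$. Put
\[
\Delta=\{t\in\R^n:-1<t_1<\dots<t_n<0\}.
\]
Fix $t\in\Delta$, and let the \emph{position} of $a_g$ be the representative of $t_a\cdot g$ in $(0,r)$. Comparing positions gives the \emph{standard order} on $X$, which does not depend on $t$. It lists the colors as $g_1,g_2,\dots,g_r=e$. Within the color $g$, absolute values increase if $\chi(g)=1$ and decrease if $\chi(g)=-1$.

Write $\col(a_{g_i})=i$ for $1\leq i\leq r$. For integers $0\leq p,q\leq r$, placing $\alpha$ at $p$ and $\beta$ at $q$ gives the descent number
\[
\des_{p,q}(\pi)=\ind{\col\pi(1)\leq p}+\intdes(\pi)+\ind{\col\pi(n)>q}.
\]
The \emph{standard descent number} is $\des=\des_{r-1,r}$, that is,
\begin{equation}\label{eq:des}
\des(\pi)=\intdes(\pi)+\ind{\epsilon(\pi(1))\neq e}.
\end{equation}
In the dihedral case we also set $\des'=\des_{m-1,r}$ and define the \emph{standard flag descent number} by $\fdes=\des+\des'$. Explicitly,
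\[
\fdes(\pi)=2\intdes(\pi)+\begin{cases}0,&\text{if }\col\pi(1)=2m,\\ 1,&\text{if }m\leq\col\pi(1)<2m,\\ 2,&\text{if }\col\pi(1)<m.\end{cases}
\]

\begin{ex}
In the cyclic case $\des$ is Steingr\'{\i}msson's statistic. His convention moves the color $e$ to the bottom of the order and tests the color of the last letter instead of the first, and these two changes cancel. In the dihedral case with $m=1$, the standard order is $\bar n<\dots<\bar1<1<\dots<n$, and $\des$, $\des'$, and $\fdes$ are the type $B$, type $A$, and flag descent numbers.
\end{ex}

The group $W$ acts on the right of $(\R/r\Z)^n$: if $\pi(i)=a_g$, then the $i$th coordinate of $t\cdot\pi$ is $t_a\cdot g$. For integers $x\geq1$ and $y$, let $\Omega_\pi(x,y)$ be the number of $u\in\Delta$ such that
\[
(xu_1+y,\dots,xu_n+y)\equiv t\cdot\pi \pmod r,
\]
and put $Z(x,y)=\sum_{\pi\in W}\Omega_\pi(x,y)\,\pi$. Only the residue of $y$ modulo $r$ matters.

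\begin{lem}\label{lem:count}
If $j\geq0$, $0\leq p,q\leq r$, and $rj+q-p\geq1$, then
\[
\Omega_\pi(rj+q-p,\,q)=\binom{j+n-\des_{p,q}(\pi)}{n}.
\]
In particular, $Z(x,y)$ is independent of the choice of $t\in\Delta$.
\end{lem}

\begin{proof}
Let $\theta_i$ be the position of $\pi(i)$. We are counting integer solutions of
\[
p-rj<\theta_1+rk_1<\dots<\theta_n+rk_n<q.
\]
These are the sequences $-j\leq k_1\leq\dots\leq k_n\leq0$ with a strict inequality at each descent of $p,\theta_1,\dots,\theta_n,q$. The binomial coefficient counts them.
\end{proof}

The map $t\mapsto xt+y$ of the circle commutes with $G$ when
\begin{equation}\label{eq:equivariant}
\begin{cases}x\equiv1 \pmod r&\text{in the cyclic case,}\\ x\equiv1\text{ and }y\equiv0\pmod m&\text{in the dihedral case.}\end{cases}
\end{equation}
It is enough to check this on the generator $t\mapsto t+1$ in the first case, and on the generators $t\mapsto t+2$ and $t\mapsto -t$ in the second.

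\begin{lem}\label{lem:product}
If $(x,y)$ satisfies \eqref{eq:equivariant}, then for all integers $x'\geq1$ and $y'$,
\[
Z(x,y)\,Z(x',y')=Z(xx',\,xy'+y).
\]
\end{lem}

\begin{proof}
Let $\lambda(t)=xt+y$ and $\lambda'(t)=x't+y'$, applied to each coordinate. Call a point of $(\R/r\Z)^n$ generic if no coordinate is an integer and no two coordinates lie in one $G$-orbit. The generic points are exactly the points $v\cdot\tau$ with $v\in\Delta$ and $\tau\in W$, and this expression is unique.

Suppose $u\in\Delta$ satisfies $\lambda(\lambda'(u))=t\cdot\pi$. Since $\lambda$ preserves integers and commutes with $G$, the point $\lambda'(u)$ is generic, say $\lambda'(u)=v\cdot\tau$. Since $\lambda$ commutes with $W$, the condition on $u$ becomes $\lambda(v)=t\cdot\pi\tau^{-1}$. For fixed $\tau$ there are $\Omega_{\pi\tau^{-1}}(x,y)$ choices of $v$, and for each of them there are $\Omega_\tau(x',y')$ choices of $u$. Now sum over $\tau$.
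\end{proof}

For cyclic colors and $y=y'=0$, this is a form of the composition rule in \cite{NS}.

\section{The dihedral Eulerian and flag descent algebras}\label{sec:algebras}

Put $\zeta(x)=Z(x,0)$. Lemma \ref{lem:count} gives
\begin{equation}\label{eq:zetades}
\zeta(rj+1)=\sum_{\pi}\binom{j+n-\des(\pi)}{n}\pi,
\qquad
\sum_{j\geq0}\zeta(rj+1)s^j=\frac{\sum_\pi s^{\des(\pi)}\pi}{(1-s)^{n+1}}.
\end{equation}

\begin{thm}\label{thm:eulerian}
Let $G$ be cyclic or dihedral. Then $\des$ induces a commutative unital algebra, and for every $\pi\in W$,
\[
\sum_{j,k\geq0}\binom{rjk+j+k+n-\des(\pi)}{n}s^jt^k
=\frac{\sum_{\sigma\tau=\pi}s^{\des(\sigma)}t^{\des(\tau)}}{(1-s)^{n+1}(1-t)^{n+1}}.
\]
\end{thm}

\begin{proof}
By \eqref{eq:zetades}, the level sums of $\des$ have the same span as the elements $\zeta(rj+1)$, and $\zeta(1)$ is the identity. Lemma \ref{lem:product} gives
\[
\zeta(rj+1)\zeta(rk+1)=\zeta\bigl(r(rjk+j+k)+1\bigr).
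\]
Multiply by $s^jt^k$, sum, and take the coefficient of $\pi$.
\end{proof}

In the dihedral case, \eqref{eq:equivariant} admits a second residue class of $x$ modulo $r$. This is the source of the flag descent algebra.

\begin{thm}\label{thm:flag}
Let $G$ be dihedral of order $2m$. Then $\fdes$ induces a commutative unital algebra containing the algebra induced by $\des$. Its dimension is $2n$ if $m=1$ and $2n+1$ if $m\geq2$. For every $\pi\in W$,
\[
\sum_{j,k\geq0}\binom{\left\lfloor\frac{mjk+j+k-\fdes(\pi)}{2}\right\rfloor+n}{n}s^jt^k
=\frac{\sum_{\sigma\tau=\pi}s^{\fdes(\sigma)}t^{\fdes(\tau)}}{(1-s)(1-s^2)^n(1-t)(1-t^2)^n}.
\]
\end{thm}

\begin{proof}
We have $\des=\lceil\fdes/2\rceil$ and $\des'=\lfloor\fdes/2\rfloor$. Apply Lemma \ref{lem:count} with $q=r$, taking $p=r-1$ for even $j$ and $p=m-1$ for odd $j$. In both cases
\[
\zeta(mj+1)=\sum_\pi\binom{\lfloor (j-\fdes(\pi))/2\rfloor+n}{n}\pi,
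\]
and therefore
\[
\sum_{j\geq0}\zeta(mj+1)s^j=\frac{\sum_\pi s^{\fdes(\pi)}\pi}{(1-s)(1-s^2)^n}.
\]
Lemma \ref{lem:product} gives $\zeta(mj+1)\zeta(mk+1)=\zeta(m(mjk+j+k)+1)$, and we conclude as before. Monochromatic permutations realize every first color together with every value $0,\dots,n-1$ of $\intdes$. Hence $\fdes$ takes the values $0,\dots,2n-1$, and also $2n$ exactly when $m\geq2$.
\end{proof}

To find idempotents, introduce the structure polynomials
\[
\sum_\pi\binom{\frac{x-1}{2m}+n-\des(\pi)}{n}\pi=\sum_{i=0}^nc_ix^i,
\qquad
\sum_\pi\binom{\frac{x-m-1}{2m}+n-\des'(\pi)}{n}\pi=\sum_{i=0}^nc_i'x^i.
\]
They agree with $\zeta(x)$ for positive $x\equiv1$ and $x\equiv m+1\pmod{2m}$ respectively, and $c_n=c_n'$. Modulo $2m$, the square of $m+1$ is $m+1$ for odd $m$ and $1$ for even $m$. Comparing coefficients in $\zeta(x)\zeta(x')=\zeta(xx')$, we find that products with unequal subscripts vanish, and that
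\[
c_i^2=c_i,\qquad c_ic_i'=c_i'c_i=c_i',\qquad
(c_i')^2=\begin{cases}c_i',&\text{if $m$ is odd,}\\ c_i,&\text{if $m$ is even.}\end{cases}
\]
These relations and the dimension count give the following.

\begin{cor}
The dihedral flag descent algebra has a basis of orthogonal idempotents consisting of $c_n$ and, for $0\leq i<n$, the elements
\[
c_i'\ \text{ and }\ c_i-c_i'\quad(m\text{ odd}),\qquad\qquad \tfrac12(c_i\pm c_i')\quad(m\text{ even}),
\]
except that $c_0'=0$ is omitted when $m=1$. The level sums of $\des'$ span an ideal if and only if $m$ is odd.
\end{cor}

For $m=1$ these are Moynihan's idempotents and his type $A$ ideal.

\begin{ex}
Let $m=n=2$, and let $F_i$ be the sum of the elements with $\fdes=i$. The five idempotents are
\begin{gather*}
\tfrac1{32}(F_0+F_1+F_2+F_3+F_4),\qquad \tfrac1{16}(F_0-F_1+F_2-F_3+F_4),\\
\tfrac1{8}\bigl(2F_0\pm(F_1-F_3)-2F_4\bigr),\qquad \tfrac1{32}(13F_0+F_1-3F_2+F_3+13F_4).
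\end{gather*}
\end{ex}

Using the translations allowed by \eqref{eq:equivariant} gives a larger algebra. For $m=1$ it contains all four hyperoctahedral algebras of \cite{MoyThesis}, including the augmented algebra studied in \cite{Cellini,Petersen}.

\begin{thm}
Let $G$ be dihedral of order $2m$, and put $v(\pi)=\ind{\col\pi(n)>m}$. Then the pair $(\fdes,v)$ induces a unital algebra.
\end{thm}

\begin{proof}
By Lemma \ref{lem:product}, the $Z(x,y)$ satisfying \eqref{eq:equivariant} span a unital algebra. By Lemma \ref{lem:count}, it is spanned by the level sums of the four statistics $\des_{p,q}$ with $p\in\{m-1,2m-1\}$ and $q\in\{m,2m\}$. Write $\fdes=2d+u$ with $u\in\{0,1\}$. The four statistics are then $d$, $d+u$, $d+v$, and $d+u+v$. For $h:\Z\to\Q$, let $\partial h(d)=h(d+1)-h(d)$. We have
\begin{gather*}
h(d+u)-h(d)=u\,\partial h(d),\qquad h(d+v)-h(d)=v\,\partial h(d),\\
h(d+u+v)-h(d+u)-h(d+v)+h(d)=uv\,\partial^2h(d).
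\end{gather*}
Since $\partial$ is surjective, every function of $(d,u,v)$ is a sum of functions of the four statistics.
\end{proof}

\chapter{Arbitrary Color Groups}

We now let $G$ be any finite group of order $r\geq2$ and prove the converses of Theorems \ref{thm:eulerian} and \ref{thm:flag}. Section \ref{sec:normal} shows that a unital algebra induced by a descent number must have the structure constants already found. Section \ref{sec:comparison} converts one of its idempotents into an equation for the order, and Section \ref{sec:recover} solves that equation. Section \ref{sec:classflag} treats flag descent numbers.

We identify a function $z$ on $G$ with the element $\sum_g z(g)g$ of $\Q G$, and a subset of $G$ with the sum of its elements. Products are always taken in the group algebra. We write $T=\sum_g g$ and $\bar z=\sum_g z(g)$.

\section{Normal orders}\label{sec:normal}

Call a total order on $X$ \emph{normal} if its $n$ largest letters are $1_e<\dots<n_e$. For any normal order, define $\des$ by \eqref{eq:des}.

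\begin{lem}\label{lem:normal}
If the identity is alone in its level set for a descent number $d$, then $d$ is equivalent to the statistic $\des$ of some normal order.
\end{lem}

\begin{proof}
Inserting $x$ between adjacent symbols $y,z$ of a word creates
\[
\iota(y,x,z)=\ind{y>x}+\ind{x>z}-\ind{y>z}\in\{0,1\}
\]
new descents. Reversing the order replaces $d$ by $n+1-d$ and $\iota$ by $1-\iota$. Moving the smallest symbol to the top changes $d$ by a constant and preserves $\iota$. We may therefore assume that $\iota((n-1)_e,n_e,\beta)=0$ and that $\beta$ is largest.

Let $d_0$ be the value of $d$ at the identity. The word $\alpha\,1_e\cdots(n-1)_e\,\beta$ then has $d_0$ descents. Since $1-\iota(y,x,z)=\ind{y>z}+\ind{x>y}-\ind{x>z}$, summing over its gaps shows that $n_g$ can be inserted in $d_0+\ind{n_g>\alpha}$ ways without creating a descent. Thus at least $rd_0$ elements of $W$ have $d=d_0$. As $r\geq2$, we get $d_0=0$, so $\alpha<1_e<\dots<n_e$. No letter $a_g$ with $g\neq e$ exceeds $\alpha$, for otherwise we could substitute it for $a_e$ and sort to obtain a second element with $d=0$.
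\end{proof}

Fix a normal order. A nonempty set $A\subseteq G$ is \emph{terminal} if the letters with colors in $A$ exceed all other letters. For such a set, put
\[
d_A(\pi)=\intdes(\pi)+\ind{\epsilon(\pi(1))\notin A},
\qquad
\Phi_A(j)=\sum_\pi\binom{j+n-d_A(\pi)}{n}\pi.
\]
The $\Phi_A(j)$ with $j\geq0$ have the same span $\cE_A$ as the level sums of $d_A$. We drop the subscript when $A=\{e\}$.

Let $S$ be the sum of the elements of $W$ all of whose colors are $e$. The words $1_{h_1}\cdots n_{h_n}$ form a subgroup $G^n$, so $(\Q G)^{\otimes n}\subseteq\Q W$. Right multiplication by $S$ is injective on $(\Q G)^{\otimes n}$, and each $z^{\otimes n}$ commutes with $S$.

\begin{lem}\label{lem:sym}
For every terminal set $A$ we have $\Phi_A(j)S=(A+jT)^{\otimes n}S$. If $A\neq G$, then $Y\mapsto YS$ is injective on $\cE_A$.
\end{lem}

\begin{proof}
Order lexicographically the pairs $(i,x)\in\{0,\dots,j\}\times X$, omitting those with $i=0$ and $\epsilon(x)\notin A$. The coefficient of $\pi$ in $\Phi_A(j)$ counts increasing sequences of pairs whose second entries spell $\pi$. Summing over all rearrangements of $1_{h_1}\cdots n_{h_n}$ amounts to choosing a first entry for each letter freely, which can be done in $\prod_a(j+\ind{h_a\in A})$ ways. This proves the formula. If $A\neq G$, then $A$ and $T$ are linearly independent, so the elements $(A+jT)^{\otimes n}$ span a space of dimension $n+1$. Injectivity follows because $\dim\cE_A\leq n+1$.
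\end{proof}

Applying the lemma twice and using $T^2=rT$, we obtain
\begin{equation}\label{eq:symrule}
\Phi(j)\Phi(j')S=\Phi(j)S\,(1+j'T)^{\otimes n}=\Phi(rjj'+j+j')S.
\end{equation}
Let $c\in\cE$ be the coefficient of $x^{n-1}$ in the polynomial $\Phi((x-1)/r)$. Expanding the binomial coefficient gives
\begin{equation}\label{eq:c}
c=N\sum_\pi\Bigl(\frac{n+1}{2}-\frac1r-\des(\pi)\Bigr)\pi,\qquad\text{where } N=\frac{nr}{|W|}.
\end{equation}

\begin{cor}\label{cor:idem}
Suppose $\cE$ lies in a subalgebra of $\Q W$ on which $Y\mapsto YS$ is injective. Then $c^2=c$. In particular, this holds if $\des$ induces an algebra.
\end{cor}

\begin{proof}
We may cancel $S$ in \eqref{eq:symrule}. Hence $\Phi(\frac{x-1}{r})\Phi(\frac{y-1}{r})=\Phi(\frac{xy-1}{r})$ as polynomials. Take the coefficient of $x^{n-1}y^{n-1}$.
\end{proof}

\section{The comparison function}\label{sec:comparison}

We keep a fixed normal order. Consider antisymmetric rational functions $\xi(x,y)$ on pairs of letters with $|x|\neq|y|$. They form a $W$-module under $(\sigma\xi)(x,y)=\xi(\sigma^{-1}x,\sigma^{-1}y)$. The element
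\[
\langle\xi\rangle=\frac N2\sum_\pi\sum_{i=1}^{n-1}\xi(\pi(i),\pi(i+1))\,\pi
\]
satisfies $Y\langle\xi\rangle=\langle Y\xi\rangle$ for all $Y\in\Q W$. The \emph{comparison function} $\omega$ is defined by $\omega(x,y)=1$ if $x<y$ and $\omega(x,y)=-1$ if $x>y$.

\begin{lem}\label{lem:paths}
If the coefficient of $\pi$ in $\langle\xi\rangle$ depends only on $\intdes(\pi)$, then $\xi$ is a multiple of $\omega$. In particular, $\langle\xi\rangle=0$ implies $\xi=0$.
\end{lem}

\begin{proof}
After subtracting a multiple of $\omega$, we may assume that increasing words have coefficient $0$. We show that $\xi=0$. Fix letters $z_1<\dots<z_n$ with distinct absolute values. In a directed cycle through all of them, deleting any one ascending edge leaves a word with the same number of descents. Hence $\xi$ is constant on the ascending edges of the cycle. In particular, the values $\xi(z_i,z_{i+1})$ are equal, and so they vanish.

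If $n\geq4$ and $j\geq i+2$, choose $p\in[n-1]\setminus\{i,j-1\}$. The edges $(z_i,z_j)$ and $(z_p,z_{p+1})$ lie on a common cycle, so $\xi(z_i,z_j)=0$. If $n=3$, the words $z_2z_1z_3$ and $z_3z_1z_2$ each have one descent, which gives $\xi(z_1,z_3)=-\xi(z_1,z_3)$. The last assertion follows because $\langle\omega\rangle\neq0$.
\end{proof}

Put $P=\langle\omega\rangle$. For $z\in\Q G$ with $\bar z=0$, put
\[
Q_z=N\sum_\pi z(\epsilon(\pi(1)))\,\pi.
\]
Equation \eqref{eq:c} says that $c=P+Q_{1-T/r}$.

\begin{lem}\label{lem:PQ}
If $\bar y=\bar z=0$, then $PQ_z=0$ and $Q_yQ_z=Q_{yz}$. Consequently $c^2=c$ if and only if $c\,\omega=\omega$.
\end{lem}

\begin{proof}
Let $Y=N\sum_\sigma f(\sigma)\sigma$, and let $f_p(h)$ be the average of $f$ over all $\sigma$ with $\sigma(p)=a_h$. For these $\sigma$ we have $\sigma^{-1}(a_g)=p_{h^{-1}g}$. So if $\pi(1)=a_g$, the coefficient of $\pi$ in $YQ_z$ is $N\sum_p(f_pz)(g)$. For $Y=P$, reversing words shows that $f_{n+1-p}=-f_p$. For $Y=Q_y$, we have $f_1=y$ and $f_p=0$ for $p>1$. This proves both formulas. Since $1-T/r$ is idempotent, $c^2-c=cP-P=\langle c\,\omega-\omega\rangle$, and Lemma \ref{lem:paths} applies.
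\end{proof}

We next compute $P\omega$ and $Q_z\omega$. For distinct $a,b\in[n]$, write
\[
\xi_{ab}=\sum_{g,h}\xi(a_g,b_h)\,g\otimes h\in\Q G\otimes\Q G.
\]
Define elements of $\Q G$ by
\[
u_{ab}(g)=\sum_h\omega(a_g,b_h),\qquad V_a=\sum_{b\neq a}u_{ab},\qquad M_{ab}=\frac{V_a-u_{ab}}{r(n-2)},
\]
with $M_{ab}=0$ if $n=2$. Thus for $n\geq3$, $M_{ab}(g)$ is the average of $\omega(a_g,y)$ over the letters $y$ with $|y|\notin\{a,b\}$. Finally, put
\begin{gather*}
L=\frac12\sum_{i=1}^{n-1}(\omega_{i,i+1}-\omega_{i+1,i}),\qquad
\ell=\frac12\sum_{i=1}^{n-1}(u_{i,i+1}-u_{i+1,i}),\\
E=\frac12(V_1-V_n),\qquad D=E-\ell.
\end{gather*}
Note that $D=0$ if $n=2$. Because the order is normal,
\begin{equation}\label{eq:ate}
u_{ab}(e)=1-r+\sgn(b-a),\qquad (V_a-V_b)(e)=2(b-a),\qquad E(e)=\ell(e)=n-1.
\end{equation}

\begin{lem}\label{lem:action}
For distinct $a,b\in[n]$ and $\bar z=0$,
\begin{align*}
r(n-1)\,(P\omega)_{ab}&=\omega_{ab}L+M_{ab}D\otimes T-T\otimes M_{ba}D,\\
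r(n-1)\,(Q_z\omega)_{ab}&=zV_1\otimes T-T\otimes zV_1.
\end{align*}
\end{lem}

\begin{proof}
Let $Y=N\sum_\sigma f(\sigma)\sigma$. For $p\neq q$, let $f_{pq}(g,h)$ be the average of $f$ over all $\sigma$ with $\sigma(p)=a_g$ and $\sigma(q)=b_h$. These $\sigma$ make up a fraction $1/(n(n-1)r^2)$ of $W$, so
\[
r(n-1)\,(Y\omega)_{ab}=\sum_{p\neq q}f_{pq}\,\omega_{pq}
\]
in $\Q G\otimes\Q G$. For $Y=Q_z$,
\[
f_{pq}=\ind{p=1}\,z\otimes T+\ind{q=1}\,T\otimes z.
\]
For $Y=P$, put $\rho_{pq}=\ind{q=p+1}-\ind{q=p-1}$ and $\kappa_p=\ind{p=1}-\ind{p=n}$. An adjacent pair of places avoiding $p$ and $q$ contributes $0$ on average, by antisymmetry. The remaining pairs give
\[
2f_{pq}=\rho_{pq}\,\omega_{ab}+(\kappa_p-\rho_{pq})\,M_{ab}\otimes T+(\kappa_q+\rho_{pq})\,T\otimes M_{ba}.
\]
Both formulas now follow from the identities $(y\otimes T)\omega_{pq}=yu_{pq}\otimes T$ and $(T\otimes y)\omega_{pq}=-T\otimes yu_{qp}$, valid for all $y\in\Q G$.
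\end{proof}

\begin{cor}\label{cor:rows}
Suppose that $\bar z=0$ and $(P+Q_z)\omega=\lambda\omega$, and put $\mu=r(n-1)\lambda$. Then
\begin{align}
\mu u_{ab}&=u_{ab}\ell+rM_{ab}D-\bar M_{ba}\bar D\,T+rzV_1,\label{eq:u}\\
\mu V_a&=V_aE+r(n-1)zV_1,\label{eq:V}\\
E^2&=\mu E.\label{eq:E}
\end{align}
\end{cor}

\begin{proof}
For \eqref{eq:u}, apply the algebra homomorphism $y\otimes y'\mapsto \bar y'y$ to Lemma \ref{lem:action}. Next sum over $b\neq a$. If $n\geq 3$, then $\sum_b rM_{ab}=V_a$. Also $\sum_b\bar M_{ba}=0$, because $\bar u_{ba}=-\bar u_{ab}$ and $\bar V_1+\dots+\bar V_n=0$. This gives \eqref{eq:V}, which also holds for $n=2$ since then $D=0$. Subtracting the cases $a=1$ and $a=n$ gives \eqref{eq:E}.
\end{proof}

\section{The classification of Eulerian descent algebras}\label{sec:recover}

Two elementary lemmas will turn these equations into information about the order.

\begin{lem}\label{lem:char}
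If $z\in\Q G$ satisfies $z^2=rz$ and $z(e)=1$, then $z$ is a homomorphism $G\to\{\pm1\}$, and $(\Q G)z=\Q z$.
\end{lem}

\begin{proof}
Right multiplication by $z/r$ is a projection of trace $1$, so $(\Q G)z=\Q z$. Hence $gz=\chi(g)z$ for a homomorphism $\chi:G\to\{\pm1\}$. The coefficient of $g$ in this equation gives $z(g)=\chi(g)$.
\end{proof}

\begin{lem}\label{lem:interleave}
Let $x_g$ and $y_g$, indexed by a finite set, be distinct elements of a totally ordered set. Suppose that
\[
\delta(g)=\#\{h:x_h<y_g\}-\#\{h:y_h<x_g\}
\]
satisfies $|\delta(g)|\leq1$ for all $g$. Then the index set has a total order $\prec$ such that $g\prec h$ implies $x_g<y_h$ and $y_g<x_h$. Moreover, $\delta(g)=1$ if $x_g<y_g$, and $\delta(g)=-1$ otherwise.
\end{lem}

\begin{proof}
Exchanging the two families negates $\delta$, so we may assume that the smallest element is some $x_g$. Then $x_g<y_h$ for all $h$, and $\delta(g)\leq1$ forces $y_g<x_h$ for all $h\neq g$. Deleting the index $g$ leaves the other values of $\delta$ unchanged. Put $g$ first and use induction. In the resulting order, each $h\neq g$ contributes $0$ to $\delta(g)$, which proves the last assertion.
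\end{proof}

Letters of equal absolute value never occur in the same permutation. We therefore call a normal order \emph{essentially standard} if the elements of $G$ can be labeled $g_i$, as in the cyclic or the dihedral case of \eqref{eq:table}, so that its comparison function is that of the standard order.

\begin{prop}\label{prop:rigid}
If $c\,\omega=\omega$, then the order is essentially standard.
\end{prop}

\begin{proof}
Corollary \ref{cor:rows} applies with $z=1-T/r$ and $\mu=r(n-1)$. By \eqref{eq:ate}, \eqref{eq:E}, and Lemma \ref{lem:char}, we have $E=(n-1)\chi$ for a homomorphism $\chi:G\to\{\pm1\}$. By \eqref{eq:V}, each $V_a-V_b$ lies in $(\Q G)\chi=\Q\chi$. Evaluating at $e$ gives
\begin{equation}\label{eq:Vdiff}
V_a-V_b=2(b-a)\chi.
\end{equation}

Our first goal is similar information about the individual $u_{ab}$. Assume for now that $n\geq3$, and put
\[
w_{ab}=u_{ab}-\frac{V_a}{n-1},\qquad
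\psi=\frac1{2(n-2)}\sum_{i=1}^{n-1}(w_{i,i+1}-w_{i+1,i})=\frac{\ell-\chi}{n-2}.
\]
Then $\psi(e)=1$, $D=(n-2)(\chi-\psi)$, and $rM_{ab}=V_a/(n-1)-w_{ab}/(n-2)$. Subtracting $1/(n-1)$ times \eqref{eq:V} from \eqref{eq:u} gives
\begin{equation}\label{eq:w}
r(n-1)\,w_{ab}=(n-1)\,w_{ab}\psi-\bar M_{ba}\bar D\,T.
\end{equation}
Add these equations for $(a,b)=(i,i+1)$ and subtract those for $(a,b)=(i+1,i)$. Since $\sum_i(M_{i,i+1}-M_{i+1,i})=2D/(r(n-2))$, the result is
\begin{equation}\label{eq:psi}
r\psi=\psi^2+\frac{(\bar\chi-\bar\psi)^2}{r(n-1)}\,T.
\end{equation}
Thus $\psi/r$ acts as a projection on $\Q G/\Q T$. Its trace there is $1-\tau$, where $\tau=\bar\psi/r$, so $\tau$ is an integer. Summing the coefficients in \eqref{eq:psi} gives
\[
(n-1)\,\tau(1-\tau)=(\bar\chi/r-\tau)^2.
\]
The left side is not positive, so $\bar\chi=\bar\psi$ and $\bar D=0$. Now Lemma \ref{lem:char} shows that $\psi$ is a homomorphism to $\{\pm1\}$, and \eqref{eq:w} shows that $w_{ab}\in\Q\psi$. Together with \eqref{eq:Vdiff} and evaluation at $e$, this yields for $a<b$
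\begin{equation}\label{eq:convex}
\tfrac12(u_{ab}-u_{ba})=\theta\chi+(1-\theta)\psi,\qquad \theta=\frac{b-a}{n-1}\in(0,1].
\end{equation}
For $n=2$, equation \eqref{eq:convex} holds with $\psi=\chi$, by \eqref{eq:Vdiff}.

Next we show that the letters are grouped by color. With $x_g=a_g$ and $y_g=b_g$, the left side of \eqref{eq:convex} is the function $\delta$ of Lemma \ref{lem:interleave}. Its values lie in $[-1,1]$, so by that lemma they are all $\pm1$. If $n\geq3$, taking $b=a+1$ makes $0<\theta<1$, and therefore $\psi=\chi$. So for all $n\geq2$ we have $D=0$ and $\delta=\chi$, and any two of the $u_{ab}$ differ by a multiple of $\chi$. By \eqref{eq:ate}, the $u_{ab}$ with $a<b$ are all equal.

The order $\prec$ that Lemma \ref{lem:interleave} attaches to a pair $a<b$ is determined by
\[
u_{ab}(g)=\#\{h:h\succ g\}-\#\{h:h\prec g\}+\chi(g),
\]
so it is the same for all pairs. Label the colors $g_1\prec\dots\prec g_r$, reading subscripts modulo $r$. By normality, $g_r=e$. For $i,j\in[r]$ and $a\neq b$ we have shown that
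\begin{equation}\label{eq:blocks}
\omega(a_{g_i},b_{g_j})=\begin{cases}\sgn(j-i),&\text{if }i\neq j,\\ \chi(g_i)\sgn(b-a),&\text{if }i=j.\end{cases}
\end{equation}

It remains to find the multiplication table. By \eqref{eq:blocks}, $L=(n-1)\sum_\gamma\chi(\gamma)\,\gamma\otimes\gamma$. Since $D=0$, Lemma \ref{lem:action} turns $c\,\omega=\omega$ into
\[
\omega(1_g,2_h)=K(g,h)+H(g)-H(h),\qquad
K(g,h)=\frac1r\sum_{\gamma\in G}\chi(\gamma)\,\omega(1_{g\gamma^{-1}},2_{h\gamma^{-1}}),
\]
for some function $H$ on $G$. Observe that $K(g\gamma,h\gamma)=\chi(\gamma)K(g,h)$. For distinct colors $g,g',g''$, the sum
\[
\omega(1_g,2_{g'})+\omega(1_{g'},2_{g''})+\omega(1_{g''},2_g)
\]
is $1$ or $-1$ according to their orientation in the cycle $g_1,\dots,g_r$. The terms involving $H$ cancel from it. Hence right multiplication by $\gamma$ preserves this cyclic order when $\chi(\gamma)=1$ and reverses it when $\chi(\gamma)=-1$. It is accordingly a rotation or a reflection of the subscripts (for $r=2$ the two notions coincide). Right multiplication by $g_j$ sends $g_0$ to $g_j$, so \eqref{eq:table} holds.

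If $\chi$ is trivial, we are in the cyclic case. Otherwise $\chi(g_1)=\chi(g_{-1})=-1$, because by \eqref{eq:table} either of these elements would generate $G$ if it lay in the kernel of $\chi$. The products $g_1g_j$ and $g_{-1}g_j$ are $g_{j+1}$ and $g_{j-1}$ in some order, so $\chi$ alternates around the cycle. Thus $r$ is even and $\chi(g_j)=(-1)^j$, which is the dihedral case. In both cases \eqref{eq:blocks} is the standard comparison function.
\end{proof}

\begin{thm}\label{thm:classdes}
Let $G$ be a nontrivial finite group and $n\geq2$. A descent number on $G\wr\symn$ induces a unital algebra if and only if $G$ is cyclic or dihedral and, for some labeling of $G$ as in \eqref{eq:table}, the statistic is equivalent to the standard descent number.
\end{thm}

\begin{proof}
One direction is Theorem \ref{thm:eulerian}. For the other, Lemma \ref{lem:normal} lets us assume that the statistic is $\des$ for a normal order. Corollary \ref{cor:idem} gives $c^2=c$, and Lemma \ref{lem:PQ} gives $c\,\omega=\omega$. By Proposition \ref{prop:rigid}, the order is essentially standard.
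\end{proof}

\section{The classification of flag descent algebras}\label{sec:classflag}

A flag descent number is a sum of descent numbers, but it is not clear in advance that any of the summands induces an algebra when the sum does. We will show that the equation $c\,\omega=\omega$ still holds.

\begin{thm}\label{thm:classflag}
Let $G$ be a nontrivial finite group and $n\geq2$. A flag descent number on $G\wr\symn$ induces a unital algebra if and only if $G$ is dihedral and, for some labeling of $G$ as in \eqref{eq:table}, the statistic is equivalent to the standard flag descent number.
\end{thm}

\begin{proof}
One direction is Theorem \ref{thm:flag}. Conversely, suppose that $F(\pi)=k\intdes(\pi)+\nu(\epsilon(\pi(1)))$ induces a unital algebra $\cF$.

We first normalize. No other rearrangement of $1_e\cdots n_e$ has the same number of internal descents, so this word is increasing or decreasing. Reversing the order and replacing $\nu$ by $\max\nu-\nu$ gives an equivalent flag descent number, so we may assume it is increasing. Let $g\neq e$. If $\nu(g)=\nu(e)$, the increasing word of color $g$ lies in the level set of the identity. If $\nu(g)<\nu(e)$, so does $1_e\cdots(n-1)_en_g$. Hence $e$ is the only color with $\nu=0$, and the order is normal.

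The sets $A_i=\{g:\nu(g)<i\}$ are terminal, and $\{e\}=A_1\subsetneq\dots\subsetneq A_k$. Since $d_{A_i}(\pi)\leq j$ exactly when $F(\pi)<kj+i$, we have
\[
\cF=\cE_{A_1}+\dots+\cE_{A_k}.
\]
Fix $i\geq2$, and put $B=A_i\setminus\{e\}$ and $z=B-|B|T/r$. Then $Q_z\in\cF$, because $d_{A_1}(\pi)-d_{A_i}(\pi)=\ind{\epsilon(\pi(1))\in B}$. By Lemma \ref{lem:PQ}, $\cF$ also contains $Q_zc-Q_z=\langle Q_z\omega\rangle$. By Lemma \ref{lem:action}, the coefficient of $\pi$ in this element telescopes to a fixed nonzero multiple of
\[
(zV_1)(\epsilon(\pi(1)))-(zV_1)(\epsilon(\pi(n))).
\]
Every level set of $F$ contains a monochromatic permutation, so all these coefficients vanish. Thus $zV_1$ is constant, and
\begin{equation}\label{eq:BV}
BV_1\in\Q T\qquad\text{for } B=A_i\setminus\{e\},\ 2\leq i\leq k.
\end{equation}

Next we determine which $Y\in\cF$ satisfy $YS=0$. Write $Y=\sum_iY_i$ with $Y_i\in\cE_{A_i}$. By Lemma \ref{lem:sym}, $Y_iS=R_iS$ with $R_i\in(\Q A_i+\Q T)^{\otimes n}$, and $\sum_iR_i=0$. The sets $A_i\neq G$, together with $T$, are linearly independent. Therefore each $R_i$ is a multiple of $T^{\otimes n}$. The element $J=\sum_{\pi}\pi$ lies in every $\cE_{A_i}$ and satisfies $JS=n!\,T^{\otimes n}S$. By injectivity, $Y_i\in\Q J$ whenever $A_i\neq G$. It follows that $Y=0$ if $A_k\neq G$, and that $Y\in\cE_G$ if $A_k=G$. We treat these two possibilities separately.

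\emph{Case 1: $A_k\neq G$.} Corollary \ref{cor:idem} and Lemma \ref{lem:PQ} give $c\,\omega=\omega$.

\emph{Case 2: $A_k=G$.} Here $P\in\cE_G\subseteq\cF$, and reversing words shows that $PS=0$. Hence $\langle P\omega\rangle=P^2\in\cE_G$, and Lemma \ref{lem:paths} gives $P\omega=\lambda\omega$ for some $\lambda$. Corollary \ref{cor:rows}, with $z=0$, yields
\[
\mu V_1=V_1E,\qquad E^2=\mu E,\qquad \mu=r(n-1)\lambda.
\]
Taking $B=T-1$ in \eqref{eq:BV} shows that $V_1$ is constant, so $V_1=(n-1)(2-r)T$ by \eqref{eq:ate}. Since $1_g\leq1_e$, we have $\omega(1_g,y)\geq\omega(1_e,y)$ for all $y$, and $V_1(g)=V_1(e)$ forces equality. In particular, $1_g>n_h$ for all $g$ and all $h\neq e$. For $h\neq e$ we thus have $u_{n1}(h)=r$, while $u_{nb}(h)\geq2-r$ for $1<b<n$ by normality. So $E(h)\leq1-r<0$ for every $h\neq e$.

The coefficient of $e$ in $E^2=\mu E$ now gives $\mu E(e)=\sum_hE(h)E(h^{-1})>E(e)^2$. Hence $\mu>E(e)>\bar E$. From $\mu\bar V_1=\bar V_1\bar E$ and $\bar E^2=\mu\bar E$ we get $\bar V_1=\bar E=0$. Therefore $r=2$, $V_1=0$, and $E=(n-1)(1-h)$, where $G=\{e,h\}$. This gives $\mu=2(n-1)$ and $\lambda=1$. Since $V_1=0$, Lemma \ref{lem:action} shows that $Q_{1-T/r}\,\omega=0$. Again $c\,\omega=\omega$.

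In both cases the order is essentially standard, by Proposition \ref{prop:rigid}. Thus $V_1=(n-1)u$, where $u(g_i)=r+1-2i+\chi(g_i)$ for $i\in[r]$. In the cyclic case,
\[
u\,(1-g_1)=2r\,g_1-2T.
\]
Then \eqref{eq:BV} gives $Bg_1\in\Q T$, which is impossible for a nonempty proper subset $B$ of $G$. So we are in the dihedral case, where
\[
u\,(1-g_2)=2r\,(g_1+g_2)-4T.
\]
Now \eqref{eq:BV} shows that $B(g_1+g_2)$ is an integer multiple of $T$. Hence $r$ divides $2|B|$, and $|B|=m$. This holds for each $i\geq2$, so $k=2$ and $A_2=\{g_m,\dots,g_{2m}\}$. We conclude that $F=d_{A_1}+d_{A_2}=\des+\des'$.
\end{proof}

\begin{cor}
If $r\geq3$ and $n\geq2$, then the flag descent number of Bagno and Biagioli on $\Z_r\wr\symn$ does not induce an algebra.
\end{cor}

\begin{proof}
The statistic vanishes only at the identity, so the algebra would be unital. But $\Z_r$ is not dihedral.
\end{proof}

The word ``unital'' cannot be removed from Theorem \ref{thm:classdes}. For any $G$, ordering letters by absolute value first pulls back the Eulerian descent algebra of $\symn$. One can likewise pull back the algebras of Chapter 1 from any cyclic or dihedral quotient of $G$. We have not classified the algebras that omit the identity. Our last example shows that, at least for $n=2$, they need not come from a cyclic or dihedral quotient.

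\begin{ex}
Let $n=2$ and $G=\mathfrak S_l$ with $l\geq4$, and put $\eta_{ij}(g)=\sgn(g^{-1}(j)-g^{-1}(i))$. Order letters first by color, using the lexicographic order on the words $g^{-1}(1)\cdots g^{-1}(l)$, and let $1_g<2_g$ exactly when $\eta_{12}(g)=1$. Then $L=\sum_g\eta_{12}(g)\,g\otimes g$. For fixed $\gamma$, the function $g\mapsto\omega(1_g,2_{\gamma g})$ is one of the $\eta_{ij}$: if $\gamma\neq e$, take $i$ to be the least point moved by $\gamma$ and $j=\gamma^{-1}(i)$.

In the sum $\sum_h\eta_{ij}(gh^{-1})\eta_{12}(h)$, the involution $h\mapsto(1\,2)h$ cancels all terms except those with $hg^{-1}\{i,j\}=\{1,2\}$. Each of these equals $\eta_{ij}(g)$. Hence $\omega_{12}L=2(l-2)!\,\omega_{12}$, and Lemma \ref{lem:action} gives $P^2\in\Q P$. So $\intdes$ induces the algebra with basis $\{\sum_\pi\pi,\ P\}$. Given two colors, the smallest letter of the earlier one changes a comparison when it is given the later one. This statistic is therefore not pulled back from any proper quotient of $G$.
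\end{ex}

\backmatter

\begin{thebibliography}{99}

\bibitem{ABR} R.~M. Adin, F.~Brenti, and Y.~Roichman, \emph{Descent numbers and major indices for the hyperoctahedral group}, Adv. in Appl. Math. \textbf{27} (2001), 210--224.

\bibitem{BagBia} E.~Bagno and R.~Biagioli, \emph{Colored-descent representations of complex reflection groups $G(r,p,n)$}, Israel J. Math. \textbf{160} (2007), 317--347.

\bibitem{BD} D.~Bayer and P.~Diaconis, \emph{Trailing the dovetail shuffle to its lair}, Ann. Appl. Probab. \textbf{2} (1992), 294--313.

\bibitem{BB} F.~Bergeron and N.~Bergeron, \emph{Orthogonal idempotents in the descent algebra of $B_n$ and applications}, J. Pure Appl. Algebra \textbf{79} (1992), 109--129.

\bibitem{Brauner} S.~Brauner, \emph{Eulerian representations for real reflection groups}, S\'em. Lothar. Combin. \textbf{85B} (2021), Article 15.

\bibitem{Cellini} P.~Cellini, \emph{A general commutative descent algebra}, I and II, J. Algebra \textbf{175} (1995), 990--1014 and 1015--1026.

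\bibitem{DFH} P.~Diaconis, J.~Fulman, and S.~Holmes, \emph{Analysis of casino shelf shuffling machines}, Ann. Appl. Probab. \textbf{23} (2013), 1692--1720.

\bibitem{Hsiao} S.~K. Hsiao, \emph{A semigroup approach to wreath-product extensions of Solomon's descent algebras}, Electron. J. Combin. \textbf{16} (2009), R21.

\bibitem{Loday} J.-L. Loday, \emph{Op\'erations sur l'homologie cyclique des alg\`ebres commutatives}, Invent. Math. \textbf{96} (1989), 205--230.

\bibitem{MR} R.~Mantaci and C.~Reutenauer, \emph{A generalization of Solomon's algebra for hyperoctahedral groups and other wreath products}, Comm. Algebra \textbf{23} (1995), 27--56.

\bibitem{MoyThesis} M.~Moynihan, \emph{The flag descent algebra and the colored Eulerian descent algebra}, Ph.D. thesis, Brandeis University, 2012, arXiv:1210.4122.

\bibitem{Moy} M.~Moynihan, \emph{The colored Eulerian descent algebra}, arXiv:1410.8628.

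\bibitem{NS} F.~Nakano and T.~Sadahiro, \emph{A generalization of carries process and riffle shuffles}, arXiv:1403.5822.

\bibitem{Petersen} T.~K. Petersen, \emph{Cyclic descents and $P$-partitions}, J. Algebraic Combin. \textbf{22} (2005), 343--375.

\bibitem{Stein} E.~Steingr\'{\i}msson, \emph{Permutation statistics of indexed permutations}, European J. Combin. \textbf{15} (1994), 187--205.

\end{thebibliography}

\end{document}
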